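\documentclass[a4paper]{elsarticle}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{satz}{Theorem}
\newtheorem{Proposition}[satz]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks[1]
\begin{document}

\begin{frontmatter}
\title{Supersymmetric Fillings of Charged Conformal Killing Spinors\\ on the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the supersymmetric Dirichlet problem of the $AdS_4/CFT_3$-correspondence on the three-sphere. Every charged conformal Killing spinor (CCKS) on $S^3$, for any Riemannian conformal class and any $S^1$-connection admitting one, is the boundary value of a Killing spinor of a smooth, conformally compact Einstein--Maxwell metric on the four-ball. No smallness, analyticity, self-duality, curvature sign or additional symmetry is assumed. This answers a question of Farquet, Lorenzen, Martelli and Sparks and provides, for all these backgrounds, the solutions whose existence is presupposed in the localization of the gravitational action.
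\end{abstract}
\begin{keyword}
twistor spinors \sep $Spin^c$-Geometry \sep conformally compact metrics \sep gauged supergravity
\MSC[2020] 53C27 \sep 53C25 \sep 83E50 \sep 35J57
\end{keyword}
\end{frontmatter}
\tableofcontents

\section{Introduction}
Which conformal structures occur at infinity of a complete Einstein manifold is a basic question in conformal geometry. On the ball, Graham and Lee \cite{GL} filled all conformal classes close to the round one, and Biquard \cite{Biq} described those among them on $S^3$ which have a nearby self-dual filling. Far from explicit examples much less is known. Recently, Li and Liu \cite{LL} constructed infinite-dimensional families of conformally K\"ahler fillings on disc bundles by solving equations of Toda type, and Chang and Liu \cite{CL} obtained anti-self-dual fillings with a circle symmetry, including examples on the ball. In the Toda approach a single function is prescribed, and the remaining part of the boundary metric is an output of the construction.

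The question has a spinorial counterpart which comes from physics. Placing a superconformal field theory on a curved 3-manifold $(M,g_0)$ leads to the $Spin^c$-twistor equation
\begin{align}
\nabla^{A_0}_X\ph+\tfrac13X\cdot D^{A_0}\ph=0\quad\text{for all }X\in TM,\label{ccks}
\end{align}
see \cite{KTZ,CDFK}. Its solutions are called charged conformal Killing spinors (CCKS), and their geometry has been developed by Lischewski \cite{Lis}. According to the AdS/CFT-correspondence, such a background should bound a supersymmetric solution of minimal gauged supergravity. This is a Riemannian $Spin^c$ 4-manifold with a connection $A$ of curvature $F=dA$ and a spinor field $\Psi$ such that
\begin{gather}
Ric_{\mu\nu}+3g_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\tfrac12F_{\rho\sigma}F^{\rho\sigma}g_{\mu\nu},\qquad d*F=0,\label{em}\\
\nabla^A_X\Psi+\left(\tfrac12+\tfrac i4F_{\mu\nu}\Gamma^{\mu\nu}\right)\Gamma(X)\Psi=0.\label{kse}
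\end{gather}
That (\ref{kse}) induces (\ref{ccks}) at conformal infinity was shown in \cite{KTZ}. The converse is a global nonlinear existence problem.

The central case is $M=S^3$. Here the backgrounds depend on two weights $\lambda_1,\lambda_2>0$ and on two arbitrary functions, whereas the partition function computed in \cite{AMRS} sees only $\lambda_1/\lambda_2$. Explicit fillings of squashed spheres were found in \cite{MPS1,MPS2}. Farquet, Lorenzen, Martelli and Sparks \cite[Section 1]{FLMS} asked whether an arbitrary (toric) background on $S^3$ has a dual supergravity solution, and they constructed one whenever a toric anti-self-dual Einstein filling is given. Later, Benetti Genolini, P\'erez Ipi\~na and Sparks \cite{BIS} expressed the renormalized action of any supersymmetric filling by fixed point data, pointing out that a general existence theorem is lacking; see \cite{Sp} for a survey of the resulting theory.

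The purpose of this article is to answer the question of \cite{FLMS} affirmatively, and without the toric assumption. We prove in Theorem \ref{main} that \emph{every CCKS on $S^3$ is the boundary value of a smooth, conformally compact solution of \eqref{em} and \eqref{kse} on the four-ball.}

In section \ref{s2} we reduce the problem to two scalar equations with a common principal part, one for each chirality of $F$. The local equations are those of \cite{CK,CCKM,DGST,BIS}, written in variables which obey a maximum principle and in which the boundary conditions are linear. Section \ref{s3} provides a local regularity statement and a Bochner inequality. In section \ref{s4} we remove a neighbourhood of the centre of the ball and impose a nonlocal condition on the new boundary. A priori estimates and degree theory then yield in Theorem \ref{punct} a solution on the punctured ball. Section \ref{s5} shows that the puncture is a smooth point. To this end, a capacity argument proves that one of the two half-spinors stays away from zero. This turns the Bochner inequality into a Schwarz lemma for an auxiliary Hermitian metric on $\C^2\setminus\{0\}$, which satisfies a complex Monge--Amp\`ere equation. The main theorem and its consequence for the holographic free energy are collected in section \ref{s6}.

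\section{$Spin^c$-Killing spinors and their boundary values}\label{s2}
\subsection*{Supersymmetric fillings}
All data are smooth. We write $Spin^c$-derivatives locally as $\nabla^A=\nabla-iA$ with a real 1-form $A$, so that the connection on the auxiliary bundle in the sense of \cite{Lis} is $-2iA$. In dimension 4 we follow \cite{BIS} and use Hermitian matrices with $\Gamma(X)^2=|X|^2$. Along a hypersurface with unit normal $\nu$, the rule $X\cdot=\Gamma(X)\Gamma(\nu)$ turns the two half-spinor bundles into the spinor bundles for its two orientations.

A \textit{supersymmetric filling} of a CCKS $(M,[g_0],A_0,\ph)$ is a solution $(g,A,\Psi)$ of (\ref{em}) and (\ref{kse}) on the interior of a compact manifold with boundary $M$, with the following property. For some defining function $y$, the fields $y^2g$, $A$ and $y^{1/2}\Psi$ are smooth up to the boundary, and up to gauge they restrict to $g_0$, to $A_0$ and, in the appropriate half-spinor component, to $\ph$.

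The integrability condition \cite[(2.5)]{BIS} of (\ref{kse}) shows that $d*F=0$ implies $E_{\mu\nu}\Gamma^\nu\Psi=0$, where $E$ is the difference of the two sides of the Einstein equation. Thus the Einstein equation follows from the other two equations wherever $\Psi\neq0$.

\subsection*{CCKS on the three-sphere}
From now on $M=S^3$. The Dirac current $V_\ph$ of a CCKS is a conformal vector field which depends only on the conformal class, see \cite{Lis}. It satisfies $|V_\ph|=|\ph|^2$ and, with a suitable sign convention, $V_\ph\cdot\ph=i|\ph|^2\ph$. \emph{Off its zero set, $V_\ph$ determines $(A_0,\ph)$ up to gauge.} Indeed, it determines $\ph$ up to a phase. If $\ph$ solves (\ref{ccks}) for two connections with difference $\alpha$, then $\alpha(X)\ph+\frac13X\cdot\alpha\cdot\ph=0$, and $X=\alpha^\sharp$ gives $\alpha=0$.

Suppose that $\ph$ has no zeroes. We rescale the metric such that $\xi=\pm V_\ph$ has unit length, the sign being fixed in section \ref{s6}. Then $\xi$ is Killing and
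\[g_0=\eta_0^2+g_T,\qquad \eta_0=\xi^\flat,\qquad d\eta_0=p\,\omega_T.\]
Here $g_T$ is the metric on local leaf spaces of $\xi$, with area form $\omega_T$, Hodge operator $\star$ and Gauss curvature $K$. A \textit{transverse chart} is a local complex coordinate $w$ on the leaf space with $g_T=e^{\sigma_0}|dw|^2$. Functions and forms pulled back from local leaf spaces are called \textit{basic}. On basic functions, the Laplacian $\Delta=\dv\nabla$ of $g_0$ agrees with that of $g_T$. We write $\int$ for the mean value over $M$ unless another measure is indicated, and we set $\bar p=\int p$ and $\bar K=\int K$. The functions $p$ and $K$ may change sign.

\begin{Proposition}\label{cone}
For one of the two transverse orientations we have $\bar p>0$. With this choice $M\times\R\cong\C^2\setminus\{0\}$ in such a way that transverse charts are holomorphic, the flow of $\xi$ is $x_j\mapsto e^{i\lambda_jt}x_j$ with $\lambda_1,\lambda_2>0$, and translation in $\R$ is the radial flow $x_j\mapsto e^{\lambda_jt}x_j$. Moreover, $\bar K=\kappa\bar p$ for $\kappa:=\lambda_1+\lambda_2$.
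\end{Proposition}
\begin{proof}
Solve $\Delta f_0=p-\bar p$. The form $\eta_0-\star df_0$ takes the value $1$ on $\xi$ and has differential $\bar p\,\omega_T$. If $\bar p=0$, it would be an exact form without zeroes on $S^3$. Hence we can arrange $\bar p>0$, and then this form defines a Sasakian structure with Reeb field $\xi$. The cone over a Sasakian 3-sphere is $\C^2\setminus\{0\}$ with a diagonal Reeb field, see \cite{Bel} and \cite[Section 10.1]{BG}. In a transverse chart write
\begin{align}
\iota:=\lambda_1x_1dx_2-\lambda_2x_2dx_1=f\,dw,\qquad\psi:=2\arg f.\label{iota}
\end{align}
The form $d\psi-\star d\sigma_0$ does not depend on the chart, takes the value $2\kappa$ on $\xi$ and has differential $2K\omega_T$. It differs from $2\kappa\eta_0$ by a basic form, whence $\bar K=\kappa\bar p$.
\end{proof}

\subsection*{Reduction to two scalar equations}
We use a coordinate $z>0$ and attach a boundary $z=\infty$ by means of $y=1/z$. A prime denotes $\partial_z$, while $\nabla$, $\Delta$ and $d_T$ differentiate along $M$ at fixed $z$. The unknowns are two basic functions $P,Q<z$ which are smooth up to $y=0$. They define
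\begin{gather*}
a=\frac2{z-P},\qquad b=\frac2{z-Q},\qquad\tau=a+b,\\
u'=au,\qquad v'=bv,\qquad u/z^2\to1,\quad v/z^2\to1\quad(z\to\infty),\qquad T=uv.
\end{gather*}
Let $h=dz^2+Tg_T$ and $L=T^{-1}\Delta+\partial_z^2$, so that $\Delta_h=L+\tau\partial_z$. We consider the problem
\begin{gather}
\Delta a+vu'''=0,\qquad\Delta b+uv'''=0,\label{sys}\\
Q-P=p,\qquad P_y+Q_y=p^2-K\qquad\text{at }y=0.\label{bc}
\end{gather}
The first equation in (\ref{sys}) is equivalent to either of
\begin{align}
La+3aa'+a^3=0,\qquad LP+a\left(|dP|_h^2+P'\right)=0,\label{aP}
\end{align}
and likewise for $b$ and $Q$. In particular, $P$ and $Q$ satisfy the maximum principle.

Near $y=0$ we use $\hat u=y^2u$, $\hat v=y^2v$, $\hat T=\hat u\hat v$, $\hat L=\hat T^{-1}\Delta+\partial_y^2$ and
\[\hat a=\partial_y\log\hat u=\frac{-2P}{1-yP},\qquad\hat b=\partial_y\log\hat v=\frac{-2Q}{1-yQ}.\]
The system (\ref{sys}) and the expression $u''v+uv''-u'v'$ keep their form under $(z,u,v)\mapsto(y,\hat u,\hat v)$. This is an instance of the M\"obius symmetry found in \cite{CCKM}. The equation for $P$ becomes
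\begin{align}
\hat LP+\hat aP_y+a\left(P_y^2+\hat T^{-1}|\nabla P|^2\right)=0,\label{Py}
\end{align}
which is regular at $y=0$. Every solution of (\ref{sys}) and (\ref{bc}) satisfies
\begin{align}
\Delta\log T+u''v+uv''-u'v'=2K.\label{con}
\end{align}
Indeed, the left side is independent of $z$ by (\ref{sys}), and it equals $2(P-Q)^2-2(P_y+Q_y)$ at $y=0$. Equivalent forms of (\ref{con}) are
\begin{align}
\Delta\log T+T''=2K+3abT,\qquad L\log T=2K/T-(a^2-ab+b^2).\label{con2}
\end{align}
In a transverse chart we put $\sigma=\log T+\sigma_0$, so that $h=dz^2+e^\sigma|dw|^2$ and $\sigma'=\tau$. We orient $h$ by $\omega_T\wedge dz$.

\begin{Proposition}\label{fields}
Let $(P,Q)$ solve \eqref{sys} and \eqref{bc} on $M\times(0,\infty]$. There is a $\xi$-invariant 1-form $\eta$ which extends $\eta_0$ and satisfies $\eta(\xi)=1$ and
\begin{align}
4\,d\eta=*_h\left(a\,db-b\,da+ab(b-a)dz\right).\label{deta}
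\end{align}
The fields
\begin{align}
g=\frac4{ab}\eta^2+\frac{ab}4h,\qquad A=\frac{P-Q}2\eta-\frac14\star d_T\sigma\label{gA}
\end{align}
satisfy \eqref{em} and admit a solution $\Psi$ of \eqref{kse}. Moreover, $y^2g$, $A$ and $y^{1/2}\Psi$ are smooth up to $y=0$. The boundary metric is $g_0$, and the two half-spinor components restrict to CCKS with Dirac currents $\xi$ and $-\xi$.
\end{Proposition}
\begin{proof}
The right side of (\ref{deta}) equals $(u'v''-u''v')\omega_T+dz\wedge\star(b\,d_Ta-a\,d_Tb)$. It is closed because (\ref{sys}) gives
\begin{align}
(u'v''-u''v')'=b\Delta a-a\Delta b.\label{flux}
\end{align}
It is smooth up to $y=0$, where it equals $4p\,\omega_T$. Integration in $y$ yields $\eta$. By (\ref{con2}),
\begin{align}
-d\star d_T\sigma=*_h\left(d\tau+(a^2-ab+b^2)dz\right).\label{dtheta}
\end{align}
Together with $dP=dz+2a^{-2}da$ and $dQ=dz+2b^{-2}db$, this gives
\begin{align}
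F=\left(\tfrac12dP\wedge\eta+\tfrac{ab}8*_hdP\right)+\left(-\tfrac12dQ\wedge\eta+\tfrac{ab}8*_hdQ\right).\label{F}
\end{align}
The brackets are the two chiral parts of $F$, and each is closed by (\ref{aP}). Hence $d*F=0$.

Consider the $h$-orthonormal coframe $e^1+ie^2=e^{\sigma/2}dw$, $e^3=dz$, and the $g$-orthonormal coframe consisting of the $\frac12\sqrt{ab}\,e^j$ and $2\eta/\sqrt{ab}$. With the Pauli matrices $\gamma_j$ we take
\[\Gamma_j=\begin{pmatrix}0&\gamma_j\\\gamma_j&0\end{pmatrix},\qquad\Gamma_4=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\]
and we write $\gamma(\alpha)=\sum\alpha_j\gamma_j$ for vectors and 1-forms of $h$. Put $\Theta_+=\frac12(a\,dz-b\,dQ)$ and $\Theta_-=\frac12(b\,dz-a\,dP)$. For spinors with basic components and $X\in\ker\eta$, the structure equations, (\ref{deta}) and (\ref{F}) give
\begin{gather*}
\nabla_\xi\Psi_\pm=\pm\tfrac{2i}{ab}\gamma(\Theta_\pm)\Psi_\pm,\qquad\nabla_X\Psi_\pm=\nabla^h_X\Psi_\pm+\tfrac14[\gamma(\Theta_\pm),\gamma(X)]\Psi_\pm,\\
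\tfrac i4F_{\mu\nu}\Gamma^{\mu\nu}=-\tfrac12\operatorname{diag}\left(\gamma(dQ),\gamma(dP)\right).
\end{gather*}
Let $\chi$ be a constant unit spinor with $\gamma_3\chi=\chi$, and set $\Psi=(\sqrt{2/b}\,\chi,-\sqrt{2/a}\,\chi)$. In (\ref{kse}) the terms containing $dP$ and $dQ$ cancel. In the direction of $\xi$, both components reduce to $\frac1b-\frac1a=\frac12(P-Q)$, which is true. For $X\in\ker\eta$ both reduce to
\[\nabla^h_X\chi=-\tfrac i4(\star d_T\sigma)(X)\chi+\tfrac\tau4(X_1\gamma_1+X_2\gamma_2)\chi.\]
This holds since the connection forms of $h$ are $\omega_{12}=-\frac12\star d_T\sigma$ and $\omega_{j3}=\frac\tau2e^j$. Under a change of $w$, the phase acquired by $\chi$ is compensated by the gauge transformation of $A$. Thus $\Psi$ is a global $Spin^c$-spinor without zeroes, and the Einstein equation follows.

With $N=(1-yP)(1-yQ)$ we have $y^2g=N\eta^2+N^{-1}(dy^2+\hat Tg_T)$, and the smoothness statements are evident. At $y=0$ we find $\partial_y(y^2g)=-(P+Q)g_0$ on $TM$, so the boundary is umbilic. Since $|F|_g=O(y^2)$, conformal covariance shows that the $Spin^c$-twistor operator of $y^2g$ maps $y^{1/2}\Psi_\pm$ to $O(y)$. By the spinorial Gauss formula, the boundary values solve (\ref{ccks}). They have unit length, and $\xi\cdot=\Gamma_4\Gamma_3$ acts on them by $\pm i$.
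\end{proof}

\section{Local estimates and a Bochner inequality}\label{s3}
In this section we work in a transverse chart, where $L=e^{-\sigma}\Delta_w+\partial_z^2$. We use the Krylov--Safonov, $W^{2,q}$ and Schauder estimates as presented in \cite{GT}. The equations for $a$ and $b$ are invariant under $(w,z,a,b)\mapsto(w/r,z/r,ra,rb)$, and rescaling $w$ alone adds a constant to $\sigma$. The next statement therefore converts bounds on $\sigma$ and on its modulus of continuity into bounds on $a$ and $b$.

\begin{Proposition}\label{local}
There are universal constants $\delta_0,\alpha,C>0$ with the following property. Let $a,b>0$ both solve the first equation in \eqref{aP} on the closed unit ball of $(w,z)$-space, where $\sigma'=a+b$ and $|\sigma|\le\delta_0$. Then $a$ and $b$ have $C^\alpha$-norm at most $C$ on the ball of radius $\frac12$. The same holds on the half-ball $z\ge0$ if $a$ and $b$ are constant on its flat part.
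\end{Proposition}
\begin{proof}
Let $x_0$ maximize $(1-|x|)\tau(x)$ and suppose that the maximum is at least $2$. After rescaling by $\tau(x_0)$, we have $\tau(x_0)=1$ and $a,b\le2$ within distance $1$ of $x_0$. By the Krylov--Safonov estimate, $\sigma'=\tau\ge\frac12$ on a vertical segment of universal length. This is impossible for small $\delta_0$. Thus $\tau\le2/(1-|x|)$, and the same estimate gives the H\"older bound.
\end{proof}

In the interior, bounds for all derivatives of $\sigma$, $a$ and $b$ then follow from (\ref{aP}) and the second equation in (\ref{con2}).

For $ab=0$, equation (\ref{con2}) is the Toda equation of a Ricci-flat K\"ahler surface, and the following inequality becomes the Bochner formula behind the Schwarz lemma, cf.\ \cite{Yau}. The point is that in general the derivatives of $ab$ can be collected in a divergence.

\begin{Proposition}\label{boch}
For a solution of \eqref{sys} and \eqref{con} put $S=|d\sigma|_h^2$, $G=\log(S/\tau)$ and $\beta=3ab/\tau$. Then $\Delta_h\sigma=\beta\sigma'$, and there is a vector field $\Xi$ with $|\Xi|_h=\beta$ such that
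\begin{align}
\Delta_hG-\beta G'\ge\dv_h\Xi-\beta^2.\label{bi}
\end{align}
\end{Proposition}
\begin{proof}
Let $R=3ab$ and $H=\operatorname{Hess}_h\sigma$. As $\Delta\sigma_0=-2K$, equation (\ref{con2}) says that $\Delta_h\sigma=R=\beta\sigma'$. At a given point choose an orthonormal frame $e_0=\partial_z,e_1,e_2$ with
\[\operatorname{grad}\sigma=\tau e_0+\rho e_1=\sqrt S\,\nu,\qquad\nu=ce_0+se_1,\qquad\mu:=-se_0+ce_1.\]
From $\operatorname{Hess}_hz=\frac\tau2(h-dz^2)$ and the Gauss and Codazzi equations we obtain $\tau'=H_{00}$, $\tau_1=H_{01}+\frac12\tau\rho$ and
\[Ric_{00}=-\tau'-\tfrac12\tau^2,\qquad Ric_{01}=-\tfrac12\tau_1,\qquad Ric_{11}=-\tfrac12R.\]
Bochner's formula, applied to $\tau=\langle d\sigma,dz\rangle$ and to $S$, yields
\begin{align*}
\Delta_h\log\tau&=R'/\tau+R-2\tau'-\tau^2-|d\tau|^2/\tau^2,\\
\Delta_h\log S&=\tfrac2S\left(|H|^2-2|H\nu|^2+\langle d\sigma,dR\rangle-\tau^2\tau'-\tfrac12\tau^4-\tau\rho\tau_1-\tfrac12R\rho^2\right).
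\end{align*}
We introduce $m=H_{\mu\mu}$, $t=H_{00}+H_{11}$ and
\[B=(c^2-s^2)H_{00}+2scH_{01},\quad B_1=2m+B,\quad B_2=(c^2-s^2)H_{01}-2scH_{00}-\tfrac12\tau\rho.\]
Then $c^2t=m+B$, $H_{\nu\nu}=t-m$ and $H_{22}=R-t$, whence $|H|^2-2|H\nu|^2\ge2t(m-R)+R^2$. The vector field $X=2\operatorname{grad}\sigma/S-e_0/\tau$ has length $1/\tau$. Subtracting the two Bochner identities and using $|d\tau|^2\ge\tau'^2+\tau_1^2$, we arrive at
\[\Delta_hG\ge\frac{B_1^2+B_2^2-2R(B_1+B)}{\tau^2}+\frac{2R^2}S-R(1+s^2)+X(R).\]
On the other hand,
\[\dv_hX=\frac{2R-4H_{\nu\nu}}S-1+\frac{H_{00}}{\tau^2}=\frac{2R}S-(1+s^2)-\frac{2s^2B_1+2scB_2+3B}{\tau^2}.\]
For $\Xi=RX$ it follows that
\[\Delta_hG-\dv_h\Xi\ge\frac{(B_1-c^2R)^2+(B_2+scR)^2+RB-c^2R^2}{\tau^2}.\]
Since $G'=B/\tau$, this proves (\ref{bi}).
\end{proof}

\section{Existence on the punctured ball}\label{s4}
\subsection*{A truncated problem}
For $0<\ep\le\frac1{10}$ we study (\ref{sys}) and (\ref{bc}) on $M\times[\ep,\infty]$, together with the conditions
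\begin{align}
Q=0,\qquad P=-c_\ep,\qquad\int TQ'=0\qquad\text{at }z=\ep.\label{inner}
\end{align}
The constant $c_\ep$ is an additional unknown. In this section $(p,K)$ may be any pair on the segment which joins the constants $(1,1)$ to the geometric data, the operator $\Delta$ being fixed. Then $\bar p$ and $\bar K$ have positive lower bounds, and (\ref{con}) and (\ref{con2}) remain valid. Constants denoted by $C$ are independent of $\ep$, of the solution and of the point on the segment. We set
\[\cT(z)=\int T,\qquad Y(z)=\int aT,\qquad\cV(z)=\int abT.\]

\begin{Proposition}\label{ident}
Every solution of the truncated problem satisfies $0<c_\ep\le\ep+\bar K/\bar p$ and
\begin{gather}
a\ge\frac1{z+c_\ep/2},\qquad b\ge\frac1z,\qquad\cT\ge\bar Kz^2,\label{low}\\
\int(u'v''-u''v')=4\bar p,\qquad\int(b-a)T=2\bar pz^2+2\bar Kz,\qquad2Y'=3\cV-4\bar pz.\label{ids}
\end{gather}
Moreover, $u''\ge0$ and $v''\ge0$ at $z=\ep$.
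\end{Proposition}
\begin{proof}
The function $m(z)=\min_Ma(\cdot,z)$ is locally semiconcave. By (\ref{aP}) it satisfies $m''+3mm'+m^3\le0$ wherever it is twice differentiable, hence as a distribution. A positive solution of $U'=mU$ therefore has $U'''\le0$. Being positive and concave on a half-line, $U'$ is nondecreasing. This means $(1/m)'\le1$. As $a$ is constant at $z=\ep$, we obtain the bound for $a$ and $u''/u=a'+a^2\ge0$ at $z=\ep$. The same argument applies to $b$.

The first identity in (\ref{ids}) follows from (\ref{flux}) and the value at $y=0$. Put $D=\int(b-a)T=\int(uv'-u'v)$. Then $D'=\int(uv''-u''v)$, and $D''=4\bar p$ by (\ref{sys}). At $z=\ep$, let $I=\int u''v$ and $J=\int uv''$. There $a=2/(\ep+c_\ep)$ and $b=2/\ep$, and we have
\[J=\tfrac12b^2\int T(Q'+1)=\tfrac12b^2\cT,\qquad I+J=2\bar K+ab\cT,\qquad aJ-bI=4\bar p.\]
Solving these equations gives $D(\ep)=2\bar p\ep^2+2\bar K\ep$ and $D'(\ep)=4\bar p\ep+2\bar K$. This is the second identity. It shows that $b>a$ at $z=\ep$, so $c_\ep>0$. Since $I\ge0$, we get $4\bar p\le aJ=4(\bar p\ep+\bar K)/c_\ep$.

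Finally, $\cT(\ep)\ge\ep D(\ep)/2\ge\bar K\ep^2$ and $\cT'=D+2Y\ge2\bar Kz$ give the bound for $\cT$. The last identity follows from $\cT''=2\bar K+3\cV$, which is the mean value of (\ref{con2}).
\end{proof}

\subsection*{A priori estimates}
\begin{Proposition}\label{upper}
There is a uniform constant $\ell$ with $P,Q\ge-\ell$. For $z\le1$ we have
\begin{align}
T\le Cz,\qquad\cT\le Cz^2,\qquad Y+\int_\ep^z\cV\,dz\le Cz^{3/2}.\label{up}
\end{align}
\end{Proposition}
\begin{proof}
Let $-\ell$ be the joint minimum of $P$ and $Q$, and suppose that $\ell$ is large. As $c_\ep\le C$, the minimum is attained at $y=0$. On the slab $0\le y\le4/\ell$ we have $\hat a,\hat b\le2\ell/(1+\ell y)$ and thus $\hat T\le5^4$. Choose basic functions $\psi_P,\psi_Q\ge1$, uniformly bounded in $C^2$, with $\psi_Q-\psi_P=p$. The functions
\[R_P=P-\psi_P\hat T^2-\ell^2y/16,\qquad R_Q=Q-\psi_Q\hat T^2-\ell^2y/16\]
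agree at $y=0$, and their joint minimum over the slab is less than $-\ell$. At $y=4/\ell$ both are at least $-\ell/2-C$ by (\ref{low}). So the minimum is attained at a point with $y<4/\ell$, say by $R_P$. There $P\le-\ell/2$, and hence $\ell/3\le\hat a\le2\ell$.

If $y=0$ at this point, then $R_Q$ is minimal as well, and $\hat T_y=-2(P+Q)>0$. Thus $0\le\partial_y(R_P+R_Q)\le p^2-K-\ell^2/8$, which bounds $\ell$. If $y>0$, we use that $(\hat L+\hat a\partial_y)P\le0$ by (\ref{Py}). With $s=\hat a+\hat b$ we have $\hat L\log\hat T=2K/\hat T-(s^2-3\hat as+3\hat a^2)$. Completing the square in $\nabla\log\hat T$ gives
\[(\hat L+\hat a\partial_y)(\psi_P\hat T^2)\ge\psi_P\hat T^2(2s^2+8\hat as-6\hat a^2)-C\ge-C\ell^2.\]
Therefore $0\le(\hat L+\hat a\partial_y)R_P\le C\ell^2-\ell^3/48$, and again $\ell$ is bounded.

It follows that $a,b\ge2/(z+\ell)$, so $T/(z+\ell)^4$ increases to $1$. As $T/z$ is increasing by (\ref{low}), we get $T\le Cz$ for $z\le1$. Since $\cT$ is convex, $Y(1)\le\cT'(1)\le\cT(2)\le C$. By (\ref{low}) and (\ref{ids}) we have $2Y'\ge3Y/z-4\bar pz$, that is, $(z^{-3/2}Y)'\ge-2\bar pz^{-1/2}$. Integration over $[z,1]$ bounds $Y$. The remaining estimates follow from (\ref{ids}) and $\cT\le z\int bT$.
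\end{proof}

\begin{Proposition}\label{lower}
We have $T\ge C^{-1}z^C$ for $3\ep\le z\le1$, and $P,Q\le C$ everywhere. For fixed $\ep$ there is a positive lower bound for $T$ on the whole domain.
\end{Proposition}
\begin{proof}
Let $\ep\le Z\le\frac14$ and $\Lambda=\log(1/Z)$. Choose $\zeta(z)\ge0$ with support in $(Z,2Z)$, total integral $1$ and $|\zeta''|\le CZ^{-3}$. The function $\Phi=\int\zeta\log T\,dz$ on $M$ lies between $\log T(\cdot,Z)$ and $\log T(\cdot,2Z)$. By (\ref{con2}),
\[\Delta\Phi\ge-C-CZ^{-2}T(\cdot,2Z).\]
By (\ref{up}), the negative part of $\Delta\Phi$ is at most $C/Z$ and has mean at most $C$. Hence $\|\Delta\Phi\|_{L^1}\le C$ and $\|\Phi-\int\Phi\|_{W^{1,1}}\le C$. Green's formula on transverse discs, whose kernel is logarithmic, gives $\max\Phi\le\int\Phi+C\Lambda$. As $\max\Phi\ge\log(\bar KZ^2)$, we conclude that $\int\Phi\ge-C\Lambda$. By the $W^{1,1}$-bound, every point is the centre of a transverse disc $B$, of radius comparable to $1$, with $\Phi\ge-C\Lambda$ on $\partial B$. Since $T/(z+\ell)^4$ increases, $T\ge Z^Cz^4$ on $\partial B\times[2Z,\infty)$.

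Let $\phi$ be a uniformly bounded solution of $\Delta\phi=-2K$ on $B$, and put $f=(Te^\phi)^{1/4}$. From (\ref{con2}) and $a^2-ab+b^2\ge\tau^2/4$ we get $\Delta\log f+Tf''/f\le0$. For $\rho=f/(z-2Z)$ this reads
\[\Delta\log\rho+\frac T\rho\left(\rho''+\frac{2\rho'}{z-2Z}\right)\le0\quad\text{on }B\times(2Z,\infty).\]
We have $\rho\to\infty$ as $z\to2Z$, $\rho\to e^{\phi/4}$ as $z\to\infty$, and $\rho\ge Z^C$ over $\partial B$. The minimum principle gives $T(\cdot,3Z)\ge Z^C$. This proves the first claim and implies $T\ge z^4/C$ for $z\ge1$.

Similarly, (\ref{con2}) shows that $m(z)=\min_MT^{1/4}$ satisfies $m''\le Cm^{-3}\le Cz^{-3}$ for $z\ge1$, as a distribution. So $m-C/z$ is concave with asymptotic slope $1$, and $m\ge z-C$. In view of the expansion
\[T^{1/4}=z-\tfrac12(P+Q)|_{y=0}+O(1/z),\]
this bounds $P+Q$ from above at $y=0$. Now (\ref{bc}) and the maximum principle give $P,Q\le C$.

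At $z=\ep$, Proposition \ref{ident} and (\ref{con}) give $\Delta\log T\le2K+abT\le C(\ep)$. Consequently $\log T-\int\log T$ is bounded from below and bounded in $L^1$. Because $T\le C$ and $\cT\ge\bar K\ep^2$, we have $T\ge\bar K\ep^2/2$ on a set whose measure is bounded from below in terms of $\ep$. Thus $\log T\ge-C(\ep)$ at $z=\ep$, and hence everywhere.
\end{proof}

\begin{Proposition}\label{compact}
On each compact subset of $M\times(0,\infty]$, the functions $a$, $b$ and all derivatives of $P$, $Q$ are bounded independently of sufficiently small $\ep$. For fixed $\ep$, the functions $a$, $b$ and the $C^2$-norms of $P$, $Q$ are bounded on $M\times[\ep,\infty]$.
\end{Proposition}
\begin{proof}
As $|P|,|Q|\le C$, there is a uniform layer $0\le y\le y_0$ on which $\hat a,\hat b$ are bounded and $\hat T$ is as close to $1$ as we please. The equation $\hat L\hat a+3\hat a\hat a_y+\hat a^3=0$ and its analogue for $\hat b$ have the same principal part and are linear in the derivatives. At $y=0$,
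\[\hat a-\hat b=2p,\qquad(\hat a+\hat b)_y=2(K-p^2)-\tfrac12(\hat a^2+\hat b^2).\]
The $W^{2,q}$-estimates for small perturbations of the Laplacian apply to $\hat a-\hat b$ with Dirichlet and to $\hat a+\hat b$ with Neumann data, the lower order terms being absorbed by interpolation. Schauder theory then bounds all derivatives for $y\le y_0/2$.

Away from $y=0$, the function $\sigma$ is bounded by Propositions \ref{upper} and \ref{lower}, and $|L\sigma|\le\sigma'^2+C$. The Krylov--Safonov estimate for bounded solutions of inequalities with quadratic gradient growth \cite{Tr} bounds a H\"older norm of $\sigma$. Thus Proposition \ref{local} applies on balls of a fixed size. For fixed $\ep$ the argument extends to $z=\ep$. Indeed, $\sigma'$ equals a constant $\tau_\ep\le4/\ep$ there, so the even reflection of $\sigma-\tau_\ep(z-\ep)$ satisfies an inequality of the same type. We conclude with the half-ball version of Proposition \ref{local} and the boundary Schauder estimate.
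\end{proof}

\subsection*{Construction of solutions}
\begin{satz}\label{punct}
The truncated problem has a solution for every $\ep$. Along a sequence $\ep\to0$, the solutions converge smoothly on compact subsets of $M\times(0,\infty]$ to a solution of \eqref{sys} and \eqref{bc}, and $c_\ep\to c_0>0$. The limit satisfies \eqref{low}, \eqref{ids} and \eqref{up} with $\ep=0$, and $T\ge C^{-1}z^C$ for $z\le1$.
\end{satz}
\begin{proof}
Fix $\ep$ and consider pairs $(P,Q)$ of basic $C^{1,1/2}$-functions on $M\times[\ep,\infty]$ with $P,Q<z$. Such a pair determines $a$, $b$ and $T$. We look for $(\tilde P,\tilde Q)$ solving
\[\hat L\tilde P+\hat a\tilde P_y+a\left(P_y\tilde P_y+\hat T^{-1}\langle\nabla P,\nabla\tilde P\rangle\right)=0\]
and the analogous equation for $\tilde Q$, subject to (\ref{bc}) and (\ref{inner}) with the given $T$. To highest order this linear problem decouples into a Dirichlet problem for $\tilde P-\tilde Q$ and a Neumann--Dirichlet problem for $\tilde P+\tilde Q$. It has one additional unknown and one additional condition, so its index is zero.

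For a solution of the homogeneous problem, Hopf's lemma shows that the joint extrema of $\tilde P$ and $\tilde Q$ are attained at $z=\ep$. If the solution is nonzero, we may thus assume that $\tilde P=1$ there, and then $\tilde P,\tilde Q\ge0$. The case $\tilde Q\equiv0$ would give $\tilde P=\tilde P_y=0$ at $y=0$, contrary to Hopf's lemma. Hence $\tilde Q'>0$ at $z=\ep$, which contradicts (\ref{inner}). So the linear problem has a unique solution in $C^{2,1/2}$, and it is basic by uniqueness.

The map $(P,Q)\mapsto(\tilde P,\tilde Q)$ is continuous and compact on the closure of the set defined by $\|(P,Q)\|_{C^{1,1/2}}<N$ and $P,Q<z-1/N$. It depends continuously on $(p,K)$. Its fixed points are smooth solutions of the truncated problem. For large $N$, Proposition \ref{compact} keeps them away from the boundary of this set along the whole segment of data. For $(p,K)=(1,1)$ the map is constant with value $(-1,0)$. Therefore the Leray--Schauder degree is $1$, and a solution exists for the geometric data.

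Convergence follows from Proposition \ref{compact}. If $c_0=0$, then (\ref{low}) would give $Y\ge\cT/z\ge\bar Kz$ in the limit, which contradicts (\ref{up}).
\end{proof}

\section{Complex geometry near the centre}\label{s5}
We now study the solution of Theorem \ref{punct} for the geometric data and small $z$. We fix a finite cover of $M$ by transverse charts. By $\mu$ we denote the product of $T\,dz$ with the normalized measure of $M$, so that $\Delta_h$ is symmetric with respect to $\mu$.

\subsection*{One half-spinor does not vanish}
We begin with a very rough estimate.
\begin{Proposition}\label{crude}
In the fixed charts, $a$, $b$, $|\nabla a|$ and $e^G$ are at most $\exp(C\log^2z)$ for small $z$.
\end{Proposition}
\begin{proof}
Let $\Lambda=\log(1/Z)$ and let $\zeta$ be a cutoff function supported in the product of a chart with $[Z,4Z]$. On its support $|\sigma|\le C\Lambda$, and we may assume $|d\zeta|_h\le Z^{-C}$. By Proposition \ref{boch}, the function $W=G+3\sigma^2$ satisfies
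\[\Delta_hW-\beta W'\ge\dv_h\Xi+6S-\beta^2,\qquad|\Xi|_h^2=\beta^2\le S.\]
We multiply by $\phi=\zeta^{10}e^{4W}$ and integrate by parts. With $k=10|d\zeta|_h/\zeta$ this gives
\[\int\phi\left(4|dW|_h^2+5S\right)d\mu\le\int\phi\left(k|dW|_h+5\beta|dW|_h+k\beta\right)d\mu,\]
whence $\int\phi S\,d\mu\le\int\phi k^2d\mu$ by Cauchy's inequality. As $S=\tau e^G\ge e^G$, we find
\[\int\zeta^{10}e^{5G}d\mu\le e^{C\Lambda^2}\int\zeta^8e^{4G}d\mu.\]
By H\"older's inequality the left side is at most $e^{C\Lambda^2}$. Since $e^G\ge\sqrt S$, this bounds $\sigma$ in $W^{1,5}$, and hence in $C^{2/5}$, with respect to the three coordinates $(w,z)$. Thus Proposition \ref{local} and the subsequent derivative estimates apply on balls of radius $e^{-C\Lambda^2}$, and the claim follows.
\end{proof}

The half-spinors have squared lengths $2/b$ and $2/a$. The first tends to zero by (\ref{low}). We show that the second does not.

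\begin{Proposition}\label{chiral}
We have $a=2/\kappa+O(z)$ uniformly as $z\to0$.
\end{Proposition}
\begin{proof}
Put $W=bT=uv'$ and let $\Phi$ be a function of $a$. We multiply $L\Phi=\Phi_{aa}|da|_h^2-\Phi_a(3aa'+a^3)$ by $W$ and take the mean. Using $\int b\Delta\Phi=-\int\Phi uv'''$ and $W''-uv'''=2(aW)'-W(a'+a^2)$, we obtain
\begin{align}
\int W\left(\Phi_{aa}|da|_h^2+(\Phi-a\Phi_a)(a'+a^2)\right)=\frac d{dz}\int\left(2W\Phi_aa'-(W\Phi)'+2aW\Phi\right).\label{en}
\end{align}
Let $Z$ be small, $\gamma=1/Z$ and $\Lambda=\log\gamma$. We choose $\Phi=-aZ^2\log(1+\gamma/a)$, for which
\[\Phi_{aa}=\frac1{a(a+\gamma)^2},\qquad\Phi-a\Phi_a=\frac1{a+\gamma}-Z.\]
As $a\ge1/C$, we also have $|\Phi|\le\min(Z,C\Lambda Z^2a)$ and $|\Phi_a|\le C\Lambda Z/(a+\gamma)$. The contribution of the constant $-Z$ is known from (\ref{ids}), since $\int W(a'+a^2)=\int u''v'=\frac12\cV'-2\bar p$.

Let $\zeta(z)$ be a standard cutoff function with support in $[Z,4Z]$ which equals $1$ on $[2Z,3Z]$. We multiply (\ref{en}) by $\zeta^2$ and integrate by parts in $z$. The result is
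\[\int\frac{\zeta^2b|da|_h^2}{a(a+\gamma)^2}d\mu\le C\Lambda\int\frac{\zeta b|a'|}{a+\gamma}d\mu+C\Lambda\int_Z^{4Z}\cV\,dz.\]
By Cauchy's inequality and (\ref{up}), the left side is at most $C\Lambda^2Z^{3/2}$. Put $\theta=\arctan\sqrt{Za}$. As $b\ge\gamma/3$ on $[2Z,3Z]$, there is a level $z_1$ in this interval on which
\[\int|\nabla\theta|^2\le C\Lambda^2Z^{1/2}.\]
By the two-dimensional Poincar\'e inequality, the means of $\theta$ over concentric transverse discs of radii $r$ and $r/2$ differ by at most $C\Lambda Z^{1/4}$. After $C\Lambda^2$ halvings we reach a disc on which $\theta$ oscillates by at most $Z$, by Proposition \ref{crude}. Thus the oscillation of $\theta$ on the level $z_1$ is at most $C\Lambda^3Z^{1/4}$. Its minimum is at most $(ZY/\cT)^{1/2}\le CZ^{1/4}$. We can therefore fix $Z$ so small that $a<2/z_1$, that is $P<0$, on the whole level.

We return to the truncated solutions. Since $c_0>0$, there is $\delta>0$ such that they satisfy $P\le-\delta$ at $z=\ep$ and at $z=z_1$ for small $\ep$. The maximum principle gives $a\le2/\delta$ in between. By (\ref{aP}), the usual functions $\pm\frac\delta8\log(1+N(z-\ep))$ are then barriers for $P+c_\ep$ on a layer of fixed width, with $N$ large and independent of $\ep$. In the limit $|P+c_0|\le Cz$, so $a=a_0+O(z)$ with $a_0=2/c_0$.

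Now (\ref{ids}) gives $\cV=2a_0\bar Kz+O(z^2)$ and $Y=a_0\bar Kz^2+O(z^3)$. Integrating its last identity, we find $a_0\bar K=2\bar p$. Hence $a_0=2/\kappa$ by Proposition \ref{cone}.
\end{proof}

\subsection*{An auxiliary Hermitian metric}
The symmetric tensor $|\iota|^2$ defined by (\ref{iota}) is a positive multiple of $g_T$, and the factor grows like $e^{2\kappa t}$ along the radial flow. Since $T$ increases from $0$ to $\infty$, there is a unique identification $M\times(0,\infty)\cong\C^2\setminus\{0\}$ over $M$ for which $|\iota|^2=Tg_T$. In every chart we then have $\sigma=\log|f|^2$. The 1-form $\vartheta=d\psi-\star d_T\sigma$ is globally defined and $\vartheta(\xi)=2\kappa$. Moreover, $\tau dz+i\vartheta=2\,d\log f-2\sigma_w\,dw$ is of type $(1,0)$. Consequently,
\[\tilde g=\tau h+\tau^{-1}\vartheta^2,\qquad\tilde\omega=dz\wedge\vartheta+\tau T\omega_T\]
are a Hermitian metric and its fundamental form. The volume form $d\sigma\wedge d\psi\wedge T\omega_T$ is a constant multiple of the Euclidean one, because $df\wedge dw=\kappa\,dx_1\wedge dx_2$.

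Let $r=|x|$. We write $O_*(r^j)$ for a tensor whose Euclidean derivatives of order $l$ are $O(r^{j-l})$ for all $l\ge0$.

\begin{Proposition}\label{schwarz}
Near $0$, the metric $\tilde g$ is uniformly equivalent to the Euclidean metric, and $z$ and $1/\tau$ are comparable to $r^2$. Moreover, $\tilde g=O_*(1)$ and $\vartheta=O_*(r^{-1})$, while $z$, $1/\tau$ and $a-2/\kappa$ are $O_*(r^2)$.
\end{Proposition}
\begin{proof}
Consider the smooth basic function $G_1=\log|dx_1|^2_{\tilde g}$. In each fixed chart, $x_1$ is $f^{\lambda_1/\kappa}$ times a holomorphic function of $w$, and $|d\sigma|^2_{\tilde g}=e^G$. So $G_1\le C\log^2z$ by Proposition \ref{crude}. Where $x_1\ne0$ we may also use the chart $w=x_2x_1^{-\lambda_2/\lambda_1}$. In it, $f=\lambda_1x_1^{\kappa/\lambda_1}$ and
\[G_1=G+\tfrac{\lambda_1}\kappa\sigma+\text{const}.\]
By Proposition \ref{boch}, $G_1$ satisfies (\ref{bi}) off $\{x_1=0\}$. This set has codimension 2 and $\Xi$ is bounded, so the inequality holds weakly everywhere. By Proposition \ref{chiral} we have $\beta\le3a\le C$ for $z\le z_1$.

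Let $k>\max_{z=z_1}G_1$. On $M\times(0,z_1]$ put $\phi_k=(G_1-k)_+$ and $\mu_k=\mu\{G_1>k\}$. We test (\ref{bi}) with $\zeta^2\phi_k$, where $\zeta(z)$ rises from $0$ to $1$ on $[\delta,2\delta]$. By (\ref{up}), $\int\phi_k^2\zeta'^2d\mu\le C\delta\log^4\delta\to0$. Hence
\begin{align}
E_k:=\int|d\phi_k|_h^2\,d\mu\le C\mu_k+C\int\phi_k^2\,d\mu<\infty.\label{cacc}
\end{align}
We claim that $\|\phi_k\|^2_{L^q(\mu)}\le CE_k$ for some $q>2$. As $T$ increases and $\phi_k$ vanishes at $z_1$, we have $T\phi_k^2\le z_1\int_0^{z_1}T\phi_k'^2\,dz$ on each vertical line. On the slab $2^{-j-1}\le z/z_1\le2^{-j}$, the squared $L^2(\mu)$-norm of $\phi_k$ is therefore at most $C2^{-j}E_k$. The ordinary Sobolev inequality and $T\ge C^{-1}z^C$ bound its squared $L^4(\mu)$-norm by $C2^{Cj}E_k$. Interpolation and summation over $j$ prove the claim for $q$ close to $2$.

For large $k$, the last term in (\ref{cacc}) can now be absorbed by H\"older's inequality. We obtain $\mu_l\le C(l-k)^{-q}\mu_k^{q/2}$ for $l>k$, and De Giorgi's iteration shows that $G_1$ is bounded from above. The same holds for $|dx_2|_{\tilde g}$. Since $\tilde g$ has constant determinant, it is equivalent to the Euclidean metric. From $|\xi|^2_{\tilde g}=4\kappa^2/\tau$ we see that $1/\tau$ is comparable to $r^2$. So is $z$, because $dz/dt=2\kappa/\tau$ along the radial flow.

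Finally, consider a point of radius $r_0$ with, say, $|x_1|\ge r_0/2$. We divide $x$ by $r_0$, $z$ by $r_0^2$ and $h$ by $r_0^4$, and we form the above chart from the rescaled $x$. Then $(\sigma,w,\psi)$ are fixed smooth coordinates near the point. By the bounds just proved, $(\sigma,w)\mapsto(z,w)$ is uniformly bi-Lipschitz. Proposition \ref{local} and interior estimates bound all derivatives of $\sigma$, $r_0^2a$ and $r_0^2b$ with respect to $(z,w)$, and hence all derivatives of this coordinate change. The estimate for $a-2/\kappa$ follows by applying interior estimates to $(L+3a\partial_z)(a-2/\kappa)=-a^3$.
\end{proof}

\subsection*{Removing the singularity}
\begin{Proposition}\label{remove}
For a suitable choice of $\eta$, the fields $(g,A,\Psi)$ of Proposition \ref{fields} extend smoothly over the origin, with respect to a chart which is $C^1$-compatible with that of $\C^2$.
\end{Proposition}
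\begin{proof}
We first improve the regularity of $\tilde g$. By (\ref{con2}), $d\tilde\omega=3abT\,dz\wedge\omega_T$. Set
\[\theta=\frac1T\int_0^z3abT\,dz=2\kappa\int_{-\infty}^0\beta(e^{\lambda_1t}x_1,e^{\lambda_2t}x_2)\,e^{2\kappa t}dt.\]
As $\beta=3a-3a^2/\tau=6/\kappa+O_*(r^2)$, the function $\theta$ is Lipschitz. The $(1,1)$-form $\tilde\omega-\theta T\omega_T$ is bounded and closed, also as a current across $0$. Near $0$ it equals $i\partial\bar\partial\phi$ for a function $\phi$ with bounded Laplacian, so $\phi\in W^{2,q}$ for all $q<\infty$. We have
\[\left(i\partial\bar\partial\phi+\tfrac i2\theta\,\iota\wedge\bar\iota\right)^2=\text{const}\cdot\mathrm{vol}_{\C^2},\]
and the bracket takes values in a compact set of positive forms. Following \cite{Wang}, we replace $\log\det$ by the infimum of its tangent maps at the points of this set. Then $\phi$ is a strong, and hence a viscosity, solution of a concave uniformly elliptic equation with Lipschitz dependence on $x$. By the Evans--Krylov--Caffarelli theorem \cite[Theorems 6.6 and 8.1]{CC}, $\phi\in C^{2,\alpha}$ for some $\alpha>0$. Thus $\tilde g-\tilde g(0)=O(r^\alpha)$. Interpolation with $\tilde g=O_*(1)$ gives $\partial\tilde g=O(r^{\alpha/2-1})$, so $\tilde g\in W^{1,q}$ for some $q>4$.

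Next we compare $\eta$ with $\vartheta/2\kappa$. Their difference $\gamma$ is basic. With $a_0=2/\kappa$, formulas (\ref{deta}) and (\ref{dtheta}) give
\[4\,d\gamma=*_h\left((a-a_0)db-(b+a_0)da+\left((a-a_0)(b^2-ab)-a_0a^2\right)dz\right).\]
The 1-form in brackets is $O_*(r^{-1})$, and $*_h\alpha=\pm\tau^{-1}*_{\tilde g}(\alpha\wedge\vartheta)$ for basic 1-forms $\alpha$. Hence $d\gamma=O_*(1)$. The Poincar\'e homotopy along Euclidean rays gives a primitive $\gamma_0=O_*(r)$ of $d\gamma$, which is basic since dilations commute with $\xi$. On a punctured ball, $\gamma-\gamma_0$ is the differential of a basic function. We cut this function off and subtract its differential from $\eta$. This changes $(g,A,\Psi)$ by a diffeomorphism and achieves $\eta=\vartheta/2\kappa+O_*(r)$. Now
\[g=\frac\beta{12}\tilde g+\frac4{ab}\left(\eta^2-\left(\frac\beta{12}\vartheta\right)^2\right)=\frac1{2\kappa}\tilde g+O_*(r^2).\]
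Thus $g$ extends to a Riemannian metric of class $W^{1,q}$ with $q>4$. As $P+\kappa$ and $Q$ are $O_*(r^2)$, formula (\ref{F}) shows that $F$ is bounded.

Harmonic coordinates for $g$ around $0$ are of class $W^{2,q}\subset C^1$ and smooth off $0$. In these coordinates the Einstein equation is elliptic for $g$, cf.\ \cite{DK}, and $dF=d*F=0$ is elliptic for $F$. The equations hold weakly across $0$, since a point has zero capacity. As $q>4$, the usual bootstrap shows that $g$ and $F$ are smooth. The punctured ball is simply connected and carries only the trivial $Spin^c$-structure, so $A$ is gauge equivalent there to a smooth primitive of $F$. By (\ref{kse}), $\Psi$ is then parallel off $0$ for a connection which is smooth on the ball. It is therefore Lipschitz, and it extends as a smooth parallel section.
\end{proof}

\section{The filling theorem}\label{s6}
We can now state the main result.

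\begin{satz}\label{main}
Let $g_0$ be a Riemannian metric on $S^3$, let $A_0$ be an $S^1$-connection, and let $\ph$ be a nontrivial CCKS with respect to $A_0$. Then $(S^3,[g_0],A_0,\ph)$ has a smooth supersymmetric filling on the four-ball. More precisely, one of the following cases occurs:
\begin{enumerate}
\item $\ph$ has a zero. Then $[g_0]$ is the round conformal class, $A_0$ is flat, and hyperbolic space is a filling.
\item $\ph$ has no zeroes. Then there is a filling of the form \eqref{gA}. The Dirac current $V_\ph$ extends to a Killing field with exactly one zero, at which it rotates two orthogonal planes with the weights $\lambda_1,\lambda_2$ of Proposition \ref{cone}.
\end{enumerate}
\end{satz}
\begin{proof}
At a zero of $\ph$, the nontrivial conformal field $V_\ph$ vanishes to second order. Hence it is not Killing for any metric in $[g_0]$, and $(S^3,[g_0])$ is the round sphere by Obata's theorem \cite{Ob}. Under stereographic projection from the zero, $V_\ph$ becomes a constant vector field. Since $V_\ph$ determines $(A_0,\ph)$ up to gauge, $A_0$ is flat and $\ph$ is an ordinary twistor spinor. These form a 4-dimensional space, see \cite{BFGK}. It consists of the boundary values of the Killing spinors $(1-|x|^2)^{-1/2}(1-\Gamma(x))\Psi_0$ of the hyperbolic ball.

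If $\ph$ has no zeroes, Theorem \ref{punct} and Propositions \ref{fields} and \ref{remove} provide a smooth solution of (\ref{em}) and (\ref{kse}) on $\C^2$ with conformal boundary $(M,g_0)$. The resulting compact manifold is $C^1$-diffeomorphic, and hence diffeomorphic, to the closed ball. One of the two half-spinor bundles restricts to the given spinor bundle of $M$. Which one it is depends on the orientation $\eta_0\wedge\omega_T$, and under the convention $\bar p>0$ this orientation does not depend on the sign of $\xi$. By Proposition \ref{fields}, we can thus choose the sign in $\xi=\pm V_\ph$ such that the corresponding boundary value has Dirac current $V_\ph$. Together with its connection, it is then gauge equivalent to $(A_0,\ph)$. Finally, $\xi$ acts linearly on $\C^2$ with weights $\lambda_1,\lambda_2$.
\end{proof}

\begin{remark}
Only the pair $(g_0,\xi)$ enters the construction. In particular, every conformal class on $S^3$ with a nowhere vanishing conformal vector field is the conformal infinity of a smooth solution of (\ref{em}) on the ball. If $\lambda_1/\lambda_2$ is rational, the boundary data are two arbitrary functions of two variables, and generically $\xi$ is their only infinitesimal symmetry.
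\end{remark}

\begin{remark}
The fixed point formula \cite[(1.1)]{BIS} applies to the fillings in the second case. The chirality of $\Psi$ at the centre, relative to the complex orientation, is the same as for hyperbolic space, which is the solution $(P,Q)=(-2,0)$ for $(p,K)=(2,4)$. With Newton's constant $G_4$, the renormalized action is therefore
\[I=\frac{(\lambda_1+\lambda_2)^2}{4\lambda_1\lambda_2}\cdot\frac\pi{2G_4}.\]
Thus the free energy predicted by field theory, cf.\ \cite{AMRS,FLMS}, is attained by a smooth real solution for every such background.
\end{remark}

\begin{remark}
The degree argument does not give uniqueness of the filling. We have also not treated the complex-valued background connections allowed in \cite{KTZ,CDFK}, which are not $Spin^c$-connections.
\end{remark}

\end{document}
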